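\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}{Observation}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ch}{ch}
\newcommand{\chsf}{\ch_f^s}
\newcommand{\set}[1]{\{#1\}}

\title{\large\bfseries A short proof of the square-root gap between the strong
fractional choice number and the choice number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}

\begin{abstract}
A question of Erd\H{o}s, Rubin and Taylor asks whether choosability
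survives when the list size and the number of colors per vertex are
multiplied by the same integer. Dvo\v{r}\'ak, Hu and Sereni showed that
it need not. Recently, Gu and Xu proved that, for every large $k$, some
graph with choice number $k$ fails to be $(2k+t,2)$-choosable for an
integer $t=\Omega(\sqrt k)$. Hence the strong fractional choice number
can exceed the choice number by an arbitrarily large amount. Their proof
relies on linearity testing and on a stability lemma for the cliques of
an auxiliary graph.

In this paper, we give a short proof of their theorem that needs neither
ingredient. Our gadget is an intersection graph of subcubes, so each of
its cliques has a common point. The remaining tools are Hall's theorem,
the orthogonality of the rows of a Hadamard matrix, and one counting
argument.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $L$ be a \emph{list assignment} of a graph $G$, that is, a choice of
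a set $L(v)$ of colors for each vertex $v$. A \emph{$b$-fold $L$-coloring}
selects $b$ colors from each list so that no color is selected at both
ends of an edge. An \emph{$L$-coloring} is a $1$-fold $L$-coloring. We
call $G$ \emph{$(a,b)$-choosable} if a $b$-fold $L$-coloring exists
whenever all lists have size $a$. The smallest $a$ for which $G$ is
$(a,1)$-choosable is its \emph{choice number} $\ch(G)$.

Must an $(a,b)$-choosable graph be $(am,bm)$-choosable for each positive
integer $m$? This question goes back to Erd\H{o}s, Rubin and
Taylor~\cite{ERT}. The answer is yes for $(a,b)=(2,1)$, by a theorem of
Tuza and Voigt~\cite{TV}. The first counterexamples are due to
Dvo\v{r}\'ak, Hu and Sereni~\cite{DHS}, who obtained them for $b=1$, $m=2$
and each $a\ge4$.

The extent of this failure can be measured by Zhu's \emph{strong
fractional choice number}~\cite{Zhu},
\[
\chsf(G)=\inf\set{r\in\mathbb R:
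G\text{ is $(a,b)$-choosable whenever }a/b\ge r}.
\]
The following question grew out of the work of Jiang and Zhu~\cite{JZ} and
of Li and Zhu~\cite{LZ}.

\begin{question}[Xu and Zhu~\cite{XZ}]\label{que:strong}
Is $\ch(G)$ always an upper bound for $\chsf(G)$?
\end{question}

Gu and Xu~\cite{GX} and, independently, Hu and Li~\cite{HL} answered
Question~\ref{que:strong} in the negative. Both papers first use small
gadgets to obtain gaps of less than one, and we do not revisit those
examples. Both then show that the gap is unbounded. For choice number $k$,
Hu and Li obtain a gap of order $\log k/\log\log k$ from Stahl's bound on
multiple colorings of Kneser graphs. Gu and Xu obtain a gap of order
$\sqrt k$, already with two colors per vertex. We give a simpler proof of
this result \cite[Theorem~1.7]{GX}, in the following explicit form.

\begin{theorem}\label{thm:main}
Let $k\ge301\cdot2^{20}$ be an integer. There are an integer
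$t>\sqrt k/35840$ and a graph $G$ such that $\ch(G)=k$ and $G$ is not
$(2k+t,2)$-choosable.
\end{theorem}

For comparison, the proof in~\cite{GX} gives $t>\sqrt k/(10\cdot2^{24})$
for $k\ge25\cdot2^{48}$. The graph in Theorem~\ref{thm:main} has
$\chsf(G)\ge k+t/2$ by the definition of $\chsf$, so we recover the
following consequence.

\begin{corollary}[Gu and Xu~\cite{GX}]
We have $\sup\set{\chsf(G):\ch(G)=k}\ge k+\Omega(\sqrt k)$.
\end{corollary}

We keep the overall plan of Gu and Xu. List sizes on an intersection graph
are prescribed by half-integral weights. If lists of these sizes admit no
coloring, then coloring nonadjacent pairs greedily and applying Hall's
theorem produces an integral approximation to the weights. A count based
on Parseval's identity and Hamming balls shows that some weights have no
such approximation. Hu and Li~\cite{HL} also color nonadjacent pairs, and
our bad lists, like theirs, confine every color to a clique. The use of
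Hadamard matrices to force errors of square-root size is classical in
discrepancy theory; see \cite[Chapter~13]{AS}.

The simplification lies in the passage from colors to points.
In~\cite{GX}, each color determines a family of pairwise intersecting
sets, which may have no common point. The linearity test of Blum, Luby and
Rubinfeld~\cite{BLR} is built into the graph in order to approximate this
family by one that has a common point. The resulting errors are summed
over all colors and compared with an $\ell_1$ lower bound on Fourier
coefficients. We use subcubes of a much larger cube instead, so a common
point always exists and there is nothing to approximate. A few of these
points may fall outside the support of the weights, but they are so few
that the count can afford to list them.

Section~\ref{sec:proof} contains the whole proof, and
Remark~\ref{rem:multiplicity} extends it to every multiplicity $b\ge2$.

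We end this section by fixing notation. Graphs are finite and simple, and
$[n]=\set{1,\ldots,n}$. Given a positive integer $f(v)$ for each vertex
$v$, a graph is \emph{$f$-choosable} if it has an $L$-coloring whenever
$|L(v)|=f(v)$ for all $v$. For a real-valued function $g$ and a subset $X$
of its domain, we write $g(X)=\sum_{y\in X}g(y)$. We use the standard
bound $\sum_{j=0}^{s}\binom Nj\le(eN/s)^s$ for $1\le s\le N$. We also use
Hall's theorem~\cite{Hall}: a finite family of finite sets has distinct
representatives if, for every $s$, any $s$ of the sets together contain at
least $s$ elements.

\section{\texorpdfstring{Proof of Theorem~\ref{thm:main}}{Proof of Theorem 1.2}}
\label{sec:proof}

Fix $k\ge301\cdot2^{20}$. Let $m$ be the largest power of two with
$301m^4\le k$, and put
\[
N=m^4,\qquad t=m^2/512.
\]
Then $m\ge32$, so $t$ is an integer and $t\ge2$. Since
$k<301(2m)^4<(70m^2)^2$, we have $t>\sqrt k/35840$.

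In Subsection~\ref{subsec:weights}, we find weights on a cube that cannot
be rounded to integers. In Subsection~\ref{subsec:gadget}, we turn these
weights into a gadget $H$ with unequal list sizes. In
Subsection~\ref{subsec:uniform}, we make the list sizes equal.

\subsection{Weights that cannot be rounded}\label{subsec:weights}

Let $\Omega=(\set{-1,1}^m)^4$, a cube of dimension $4m$. We write its
points as $y=(y_1,y_2,y_3,y_4)$ and the entries of $y_i$ as
$y_i(1),\ldots,y_i(m)$. A \emph{subcube} is a subset of $\Omega$ obtained
by prescribing the values of some of the $4m$ coordinates. Subcubes have
the following well-known Helly property (see, for example,~\cite{JM}).

\begin{observation}\label{obs:helly}
Pairwise intersecting subcubes have a common point.
\end{observation}

\begin{proof}
No two of them prescribe opposite values for the same coordinate, so all
their prescriptions can be met at once.
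\end{proof}

Let $R\subseteq\set{-1,1}^m$ be the set of rows of the Hadamard matrix
$\bigl((-1)^{p\cdot q}\bigr)_{p,q\in\mathbb F_2^d}$, where $m=2^d$. These
$m$ rows are pairwise orthogonal, and each column either is constant or
contains each sign $m/2$ times. Let $U=R^4\subseteq\Omega$, so that
$|U|=N$. We use two kinds of subcubes.
\begin{itemize}
\item A \emph{slab} is a set $\set{y\in\Omega:y_i=r}$ with $i\in[4]$ and
$r\in R$. There are $4m$ slabs, and each contains $m^3$ points of $U$.
\item A \emph{box} with \emph{index} $x\in[m]^4$ is obtained by
prescribing the four values $y_1(x_1),\ldots,y_4(x_4)$. For each of the
$N$ indices, the $16$ boxes with that index partition $\Omega$. A box that
meets $U$ contains at least $(m/2)^4=N/16$ points of $U$.
\end{itemize}

For an index $x$, let $h_x(y)=y_1(x_1)y_2(x_2)y_3(x_3)y_4(x_4)$. For
$u,u'\in U$, the sum
$\sum_xh_x(u)h_x(u')=\prod_{i=1}^4\langle u_i,u_i'\rangle$ is $N$ if
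$u=u'$ and is $0$ otherwise. Hence every function
$g\colon U\to\mathbb R$ satisfies
\begin{equation}\label{eq:parseval}
\sum_{u\in U}g(u)^2
=\frac1N\sum_{x\in[m]^4}\Bigl(\sum_{u\in U}g(u)h_x(u)\Bigr)^2.
\end{equation}

A \emph{weighting} is a function $w$ on $\Omega$ that takes values in
$\set{300,300+\frac12}$ on $U$ and vanishes outside $U$. There are $2^N$
weightings. A \emph{rounding} of $w$ is a function
$z\colon\Omega\to\mathbb Z_{\ge0}$ such that $z(\Omega)\le w(\Omega)$ and
\begin{equation}\label{eq:rounding}
z(X)\ge w(X)-2t
\end{equation}
for every slab $X$ and for all but at most $2t$ boxes $X$. Note that $z$
need not vanish outside $U$.

\begin{lemma}\label{lem:weighting}
Some weighting has no rounding.
\end{lemma}

\begin{proof}
Suppose otherwise, and fix a rounding $z$ for each weighting $w$. We first
draw one consequence from the slabs and one from the boxes.

For each $i\in[4]$, the $m$ slabs that prescribe $y_i$ are disjoint and
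cover $U$. By~\eqref{eq:rounding}, the sum of $z$ over their union is at
least $w(\Omega)-2tm\ge z(\Omega)-2tm$. Thus
$z(\set{y:y_i\notin R})\le2tm$. Summing over $i$ gives
\begin{equation}\label{eq:outside}
z(\Omega\setminus U)\le8tm.
\end{equation}

Next, choose a set $E$ of exactly $2t$ indices that contains the index of
every box violating~\eqref{eq:rounding}. For each index $x$, let
\[
\Delta_x=\sum_{y\in\Omega}\bigl(z(y)-w(y)\bigr)h_x(y).
\]
Fix $x\notin E$, and let $\delta_+$ and $\delta_-$ be the sums of $z-w$
over the sets where $h_x=1$ and $h_x=-1$, respectively. Each set is a
disjoint union of eight boxes with index $x$, so
$\delta_+,\delta_-\ge-16t$. Since
$\delta_++\delta_-=z(\Omega)-w(\Omega)\le0$, both numbers lie in
$[-16t,16t]$. As $\Delta_x=\delta_+-\delta_-$, we obtain
\begin{equation}\label{eq:small}
|\Delta_x|\le32t\qquad\text{for all }x\notin E.
\end{equation}

Define the \emph{record} of $w$ to consist of the restriction of $z$ to
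$\Omega\setminus U$ and the pairs $(x,\lfloor\Delta_x\rfloor)$ with
$x\in E$. By~\eqref{eq:outside}, the restriction can be encoded by a
sequence of $8tm$ points of $\Omega$: list each $y\notin U$ exactly $z(y)$
times, and fill the remaining places with a point of $U$. So there are at
most $(2^{4m})^{8tm}=2^{32tm^2}=2^{N/16}$ possible restrictions. Since
$|\Delta_x|\le2w(\Omega)\le601N$, there are at most $N(1202N+1)\le N^3$
possibilities for each pair, and at most
$N^{6t}=m^{24t}\le2^{24tm}\le2^{N/16}$ for all $2t$ pairs. Hence there are
at most $2^{N/8}$ records.

Now let $w$ and $w'$ have the same record, with roundings $z,z'$ and
signed sums $\Delta_x,\Delta'_x$. The function $g=(z-w)-(z'-w')$ vanishes
outside $U$, so
\[
\sum_{u\in U}g(u)h_x(u)=\Delta_x-\Delta'_x.
\]
The absolute value of the right-hand side is less than $1$ if $x\in E$,
and is at most $64t$ otherwise by~\eqref{eq:small}. It follows
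from~\eqref{eq:parseval} that
\[
\sum_{u\in U}g(u)^2\le(64t)^2=N/64.
\]
Since $z$ and $z'$ are integer-valued, $|g(u)|\ge1/2$ whenever
$w(u)\ne w'(u)$. Thus $w$ and $w'$ differ at no more than $N/16$ points.
Each record therefore belongs to at most
\[
\sum_{j=0}^{N/16}\binom Nj\le(16e)^{N/16}<2^{3N/8}
\]
weightings. This gives $2^N<2^{N/8}\cdot2^{3N/8}$, which is false.
\end{proof}

\subsection{\texorpdfstring{The gadget $H$ and its two coloring properties}{The gadget H and its two coloring properties}}
\label{subsec:gadget}

Fix a weighting $w$ with no rounding, and let
$n=\lfloor w(\Omega)\rfloor+1$. Then $300N<n\le301N$. Form a sequence
$X_1,\ldots,X_n$ of subcubes as follows. First list every slab $2t$ times,
and then list once every box that meets $U$. This takes at most
$8tm+16N\le17N$ terms. Let all remaining terms be $\Omega$.

\begin{observation}\label{obs:order}
If $v\in[n]$ and $X_v\ne\Omega$, then $w(X_v)\ge v+2t$.
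\end{observation}

\begin{proof}
If $X_v$ is a slab, then $v+2t\le8tm+2t\le m^3\le w(X_v)$. If $X_v$ is a
box, then $v+2t\le m^3+16N\le17N<300N/16\le w(X_v)$.
\end{proof}

Let $H$ be the graph on $[n]$ in which distinct vertices $v,v'$ are
adjacent exactly when $X_v$ meets $X_{v'}$. Put
\[
f(v)=\lfloor w(X_v)\rfloor+1-t.
\]
Then $0<w(X_v)-t<f(v)\le n\le k$ for every $v$, and $f(v)=n-t$ when
$X_v=\Omega$.

\begin{lemma}\label{lem:bad}
The graph $H$ has lists $L^*(v)$ of size $2f(v)+t$ that admit no $2$-fold
$L^*$-coloring.
\end{lemma}

\begin{proof}
Place $2w(u)$ colors at each point $u\in U$, all these colors being
distinct. Since $t\ge2$, the number of colors placed in $X_v$ is
\[
2w(X_v)\ge2f(v)+2(t-1)\ge2f(v)+t.
\]
Let $L^*(v)$ consist of any $2f(v)+t$ of them. Two vertices whose lists
share a color are adjacent, so a $2$-fold $L^*$-coloring needs $2n$
distinct colors. There are only $2w(\Omega)<2n$.
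\end{proof}

\begin{lemma}\label{lem:choosable}
Any lists $L(v)$ of size $f(v)$ on $H$ admit an $L$-coloring.
\end{lemma}

\begin{proof}
Assuming that no $L$-coloring exists, we construct a rounding of $w$.
Repeat the following step until it has been performed $t$ times or is no
longer possible: take two uncolored nonadjacent vertices whose lists
contain a common color not used so far, and give both of them that color.
Let $p\le t$ be the number of steps performed. For each of the $n-2p$
uncolored vertices $v$, obtain $L'(v)$ from $L(v)$ by removing the used
colors. Then
\begin{equation}\label{eq:remaining}
|L'(v)|\ge f(v)-p\ge w(X_v)-2t.
\end{equation}

Distinct representatives of the lists $L'(v)$ would complete an
$L$-coloring. Hall's theorem therefore gives a set $S$ of uncolored
vertices such that $Y=\bigcup_{v\in S}L'(v)$ has fewer than $|S|$
elements. Let $s$ be the largest element of $S$. If $X_s\ne\Omega$, then
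\eqref{eq:remaining} and Observation~\ref{obs:order} give
$|Y|\ge|L'(s)|\ge s\ge|S|$, which is impossible. So $X_s=\Omega$, and
\[
n-t-p\le|L'(s)|\le|Y|<|S|\le n-2p.
\]
Consequently,
\begin{equation}\label{eq:hall}
p<t,\qquad n-|S|<2t,\qquad |Y|\le n-1\le w(\Omega).
\end{equation}

Since $p<t$, the process ended because no further step was possible.
Thus, for each color $c\in Y$, the vertices $v\in S$ with $c\in L'(v)$ are
pairwise adjacent. By Observation~\ref{obs:helly}, their subcubes have a
common point. Place $c$ at one such point, and let $z(y)$ be the number of
colors placed at $y\in\Omega$. Then $z(\Omega)=|Y|\le w(\Omega)$. For
$v\in S$, every color of $L'(v)$ is placed in $X_v$, so
$z(X_v)\ge w(X_v)-2t$ by~\eqref{eq:remaining}.

By~\eqref{eq:hall}, fewer than $2t$ vertices lie outside $S$. Each slab
was listed $2t$ times, so it equals $X_v$ for some $v\in S$ and
satisfies~\eqref{eq:rounding}. Likewise, fewer than $2t$ of the boxes that
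meet $U$ violate~\eqref{eq:rounding}. A box $X$ disjoint from $U$
satisfies~\eqref{eq:rounding} because $w(X)=0$. Hence $z$ is a rounding of
$w$, contrary to the choice of $w$.
\end{proof}

\subsection{\texorpdfstring{From $H$ to the graph $G$}{From H to the graph G}}
\label{subsec:uniform}

The last step is standard; versions of it appear in \cite{DHS,GX,HL}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L^*$ from Lemma~\ref{lem:bad} and a set $Z$ of $2k+t$ colors that
occur in none of its lists. Let $Q$ be a complete graph on
$q_1,\ldots,q_k$. For each $2$-fold coloring $\phi$ of $Q$ with colors
from $Z$, add a new copy $H_\phi$ of $H$, and join the copy $v_\phi$ of
each vertex $v$ to $q_1,\ldots,q_{k-f(v)}$. Call the resulting graph $G$.

From any lists of size $k$ on $G$, we can color $Q$ greedily. This leaves
at least $f(v)$ available colors at each vertex $v_\phi$, and $H$ is
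$f$-choosable by Lemma~\ref{lem:choosable}. So the coloring extends to all
of $G$. As $Q$ needs $k$ colors, $\ch(G)=k$.

Now consider the lists
\[
L(q_i)=Z,\qquad
L(v_\phi)=L^*(v)\cup\phi(q_1)\cup\cdots\cup\phi(q_{k-f(v)}),
\]
all of which have size $2k+t$. A $2$-fold $L$-coloring of $G$ would agree
with some $\phi$ on $Q$. At each vertex $v_\phi$ of $H_\phi$, it could
then use only colors of $L^*(v)$, and Lemma~\ref{lem:bad} rules this out.
Therefore $G$ is not $(2k+t,2)$-choosable.
\end{proof}

\begin{remark}\label{rem:multiplicity}
The proof works for every multiplicity $b\ge2$, with the same $k$ and $t$.
In the definition of a weighting, replace $\frac12$ by
$\lfloor b/2\rfloor/b\in[\frac13,\frac12]$. In
Lemma~\ref{lem:weighting}, we then have $|g(u)|\ge1/3$ whenever
$w(u)\ne w'(u)$, so weightings with the same record differ at no more than
$9N/64<N/4$ points. This suffices because $(4e)^{N/4}<2^{7N/8}$.
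Lemma~\ref{lem:choosable} is unchanged. In Lemma~\ref{lem:bad}, placing
$bw(u)$ colors at $u$ gives lists of size $bf(v)+b(t-1)$ with no $b$-fold
coloring. Finally, index the copies of $H$ by the $b$-fold colorings of
$Q$ from a set of $bk+b(t-1)$ colors. The resulting graph has choice
number $k$ and is not $(bk+b(t-1),b)$-choosable, where
$t-1\ge t/2>\sqrt k/71680$.
\end{remark}

\paragraph{Disclosure of AI use.}
An AI system developed the argument above and wrote this paper.

\end{document}
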